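\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}

\begin{document}

\title[$\ell$-groups finitely generated as semirings]{An elementary classification of abelian $\ell$-groups finitely generated as semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 06F20, 12K10; Secondary 16Y60}
\keywords{Lattice-ordered abelian group, parasemifield, semiring, finitely generated, rooted forest}

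\begin{abstract}
Kala described the abelian $\ell$-groups that are finitely generated as semirings by means of rooted trees with a copy of $\Z$ at each vertex. That statement needs a correction, as it omits groups such as $\Z+\Z\sqrt2$: a vertex must be allowed to carry any non-zero finitely generated subgroup of $\R$. We prove the corrected classification, including its uniqueness part (Theorem \ref{classify}).

The proof is short and uses no polyhedral geometry. Its main step is a direct argument that such an $\ell$-group is finitely generated as a group (Theorem \ref{fg}), which answers a question of Kala.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Lattice-ordered groups ($\ell$-groups) appear in semiring theory as the additively idempotent parasemifields: the join serves as the semiring addition and the group operation as the multiplication. Parasemifields in turn are the main building blocks of ideal-simple commutative semirings, by the work of El Bashir, Hurt, Jan\v ca\v r\'\i k and Kepka \cite{BHJK}. This leads to the problem of determining the $\ell$-groups that are finitely generated as semirings, that is, without the use of inverses or meets. All groups and semirings in this paper are commutative.

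The problem was taken up by Kala \cite{Kala}. His Theorem 4.1 asserts that every such $\ell$-group is a finite product of $\ell$-groups $G(T_i,v_i)$, each obtained by placing a copy of $\Z$ at every vertex of a rooted tree $(T_i,v_i)$ and ordering lexicographically, and that the trees are unique. The argument first constructs an order-unit, then invokes the description of finitely generated unital $\ell$-groups by stellar sequences of simplicial complexes, due to Busaniche, Cabrer and Mundici \cite{BCM}, and finally analyzes germs of piecewise linear functions. We know of no other proof in the literature.

The existence part of this assertion is false as it stands.

\begin{example}\label{counter}
The subgroup $\Z+\Z\sqrt2$ of $\R$ is an $\ell$-group, and it is generated as a semiring by $\pm1,\pm\sqrt2$. Being dense in $\R$, it has no minimal strictly positive element. But every non-trivial finite product of groups $G(T_i,v_i)$ has one, namely the tuple with $1$ at a leaf and $0$ elsewhere.
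\end{example}

The discrepancy arises in the step of \cite{Kala} where the values of germs at a point $d$ are identified with $\Z$. At $d=\sqrt2-1$, the values of piecewise linear functions with integral coefficients form the group $\Z+\Z\sqrt2$.

Our aim is to give a simple proof of the theorem in its correct form, in which the vertices carry non-zero finitely generated subgroups of $\R$. The hypothesis is unchanged, and the uniqueness statement of \cite{Kala} is contained in ours. Corollary \ref{cyclic} determines exactly when the original conclusion holds. The original statement is repeated in \cite{KaSi}, and it is used by Kala and Korbel\'a\v r \cite{KaKo} in proving that every parasemifield finitely generated as a semiring is additively idempotent. We use nothing from these two papers and do not re-examine their arguments.

\medskip

The simplification comes from reversing the order of the deductions. At the end of \cite{Kala}, the classification is used to conclude that the underlying group is finitely generated, and a more direct proof of this fact is asked for. We begin with such a proof. Every element is a finite meet of elements of one finitely generated subgroup, and two short arguments with a maximal counterexample then do the rest. After that, the trees can be split off one vertex at a time by induction on the rank.

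The techniques are classical. The proof of Proposition \ref{principal} is modelled on Cohen's proof that a ring whose prime ideals are finitely generated is Noetherian \cite{Cohen}. For $\ell$-groups with principal prime subgroups see Pierce \cite{Pierce}, and for analogues of Cohen's theorem in vector lattices see Kandi\'c and Roelands \cite{KR}. The proof of Theorem \ref{fg} is a Noetherian induction of the usual kind. Decompositions into direct products and lexicographic extensions under finiteness conditions go back to Birkhoff \cite{Bir} and Conrad \cite{Con}. Lemma \ref{split} is a result of this type, which we prove from scratch, and the groups $G(F)$ below are finite cases of the Hahn-type groups of Conrad, Harvey and Holland \cite{CHH}. Apart from the correction, what we believe to be new is the argument of Section \ref{sec:3}, which replaces the geometric part of \cite{Kala} and the appeal to \cite{BCM}.

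\medskip

The paper is arranged as follows. Section \ref{sec:2} lists the textbook facts on $\ell$-groups that we use. In Section \ref{sec:3} we show that finite generation as a semiring implies finite generation as a group, and in Section \ref{sec:4} we state and prove the classification.

\section{$\ell$-groups and ideals}\label{sec:2}

We recall here the few basic notions that will be needed; all of them can be found in \cite{AF}.

An \emph{$\ell$-group} is an abelian group $G(+,-,0)$ with a translation-invariant lattice order. We put $g^+=g\vee0$, $g^-=(-g)\vee 0$ and $|g|=g\vee(-g)$. Then
\[
g=g^+-g^-,\qquad |g|=g^++g^-,\qquad g^+\wedge g^-=0,\qquad n(a\wedge b)=na\wedge nb\quad(n\geq1).
\]
Addition distributes over $\vee$ and $\wedge$, negation interchanges them, and $G$ is torsion-free.

An \emph{ideal} is a subgroup $I$ such that $g\in I$ and $|x|\leq|g|$ imply $x\in I$. The ideals are the kernels of $\ell$-group homomorphisms, and sums and intersections of ideals are ideals. The \emph{principal} ideal generated by $a$ is
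\[
\gen a=\gen{|a|}=\{x\in G : |x|\leq n|a|\text{ for some }n\geq 1\}.
\]
The ideal generated by $a_1,\dots,a_k$ is principal, with generator $|a_1|+\dots+|a_k|$. For $u\geq0$, the set $u^\perp=\{y\in G: |y|\wedge u=0\}$ is an ideal that meets $\gen u$ only in $0$. If $I$ and $J$ are ideals with $I\cap J=0$ and $I+J=G$, then $G\simeq I\times J$ as $\ell$-groups.

We shall also use \emph{H\"older's theorem}: if $M$ is a maximal proper ideal of $G$, then $G/M$ is isomorphic to a subgroup of $\R$ with its usual order.

The following standard identity will be our main tool.

\begin{lemma}\label{meet}
If $I$ is an ideal and $a_1,\dots,a_k\geq0$, then
\[
\bigcap_{i=1}^k\bigl(I+\gen{a_i}\bigr)=I+\gen{a_1\wedge\dots\wedge a_k}.
\]
\end{lemma}

\begin{proof}
After passing to $G/I$ we may assume that $I=0$. An element $x$ lies in the left-hand side if and only if there is an $n$ with $|x|\leq na_i$ for all $i$. This is equivalent to $|x|\leq na_1\wedge\dots\wedge na_k=n(a_1\wedge\dots\wedge a_k)$.
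\end{proof}

Finally, let $A$ be a subgroup of $\R$ and $N$ an $\ell$-group. Their \emph{lexicographic product} $A\lex N$ is the group $A\times N$ in which $(a,x)\geq0$ means that either $a>0$, or $a=0$ and $x\geq0$. It is an $\ell$-group: the join $(a,x)\vee0$ equals $(a,x)$, $(0,x^+)$ or $0$ according as $a>0$, $a=0$ or $a<0$.

\section{Finite generation as a group}\label{sec:3}

A \emph{semiring} has two commutative and associative operations, a multiplication distributing over an addition. It is a \emph{parasemifield} if it is a group under multiplication, and \emph{additively idempotent} if the sum of each element with itself is that element. Every $\ell$-group is an additively idempotent parasemifield with addition $\vee$ and multiplication $+$. Conversely, every additively idempotent parasemifield arises in this way, the meet being $a\wedge b=-((-a)\vee(-b))$; see \cite{WW}. The two kinds of structures therefore have the same isomorphisms and direct products, and we keep to the notation of $\ell$-groups.

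Throughout this section, $G$ is an $\ell$-group generated by finitely many elements under the operations $\vee$ and $+$, and $H$ is the \emph{subgroup} that these elements generate. Note that every subgroup of $H$ is finitely generated.

\begin{lemma}\label{monomials}
Every $g\in G$ can be written as $g=h_1\wedge\dots\wedge h_k$ with $k\geq1$ and $h_i\in H$.
\end{lemma}

\begin{proof}
The set of non-empty finite joins of elements of $H$ contains the generators. It is closed under $\vee$, and by distributivity also under $+$, so it is all of $G$. Write $-g$ as such a join and change signs.
\end{proof}

\begin{proposition}\label{principal}
Every ideal of $G$ is principal.
\end{proposition}

\begin{proof}
Suppose not. The union of a chain of non-principal ideals is non-principal, since a generator would lie in a member of the chain. By Zorn's lemma there is thus a maximal non-principal ideal $I$.

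The group $I\cap H$ is finitely generated, so the ideal $J\subseteq I$ that it generates is principal. Hence there exists $g\in I\setminus J$, and replacing $g$ by $|g|$ we may take $g\geq0$. Write $g=h_1\wedge\dots\wedge h_k$ with $h_i\in H$. No $h_i$ lies in $I$, for otherwise $0\leq g\leq h_i\in J$ would give $g\in J$. By the maximality of $I$ we have $I+\gen{h_i}=\gen{u_i}$ for some $u_i\geq0$. Applying Lemma \ref{meet} twice, we get
\[
I=I+\gen g=\bigcap_i\bigl(I+\gen{h_i}\bigr)=\bigcap_i\gen{u_i}=\gen{u_1\wedge\dots\wedge u_k},
\]
a contradiction.
\end{proof}

In particular, ascending chains of ideals of $G$ terminate, and so every non-empty family of ideals has a maximal member. This gives the main result of the section.

\begin{theorem}\label{fg}
An $\ell$-group that is finitely generated as a semiring is finitely generated as a group.
\end{theorem}

\begin{proof}
Otherwise, let $I$ be maximal among the ideals for which the group $G/I$ is not finitely generated. Then $H$ does not map onto $G/I$, so there exists $g\notin H+I$. Write $g=h_1\wedge\dots\wedge h_k$ with $h_i\in H$ and put $a_i=h_i-g$. Then $a_i\geq0$, $a_i\notin I$, and $a_1\wedge\dots\wedge a_k=0$. By Lemma \ref{meet} we have $\bigcap_i(I+\gen{a_i})=I$, and so $G/I$ embeds in
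\[
\prod_{i=1}^k G/(I+\gen{a_i}).
\]
By the maximality of $I$, this product is a finitely generated abelian group. Hence so is $G/I$, a contradiction.
\end{proof}

\section{The classification}\label{sec:4}

We now turn to the main theorem. The terms in it are defined right after the statement.

\begin{theorem}\label{classify}
An additively idempotent parasemifield (equivalently, an $\ell$-group) is finitely generated as a semiring if and only if it is isomorphic to
\[
G(F)=\prod_{i=1}^kG(T_i)
\]
for some labelled forest $F$ with trees $T_1,\dots,T_k$.

Moreover, $G(F)\simeq G(F')$ if and only if $F$ and $F'$ are isomorphic labelled forests, that is, if and only if their labelled rooted trees agree up to isomorphism and a permutation.
\end{theorem}

A \emph{labelled forest} $F$ is a finite (possibly empty) disjoint union of finite rooted trees, together with a non-zero finitely generated subgroup $A_w\subset\R$ for each vertex $w$. An \emph{isomorphism} of labelled forests is a graph isomorphism that preserves roots and under which corresponding labels are isomorphic as ordered groups.

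We write $t\preceq w$ if $w$ lies on the path from $t$ to the root of its tree, and put $F_w=\{t: t\preceq w\}$. The order $\preceq$ determines the rooted forest, as the roots are its maximal elements and the edges are its covering pairs.

\begin{definition}\label{GF}
Let $G(F)$ be the group $\prod_{w\in F}A_w$. A vertex $w$ is \emph{leading} for $g=(g_t)\in G(F)$ if $g_w\neq0$ and $g_t=0$ for all $t\succ w$. We set $g\geq0$ if $g_w>0$ for every leading vertex $w$ of $g$.
\end{definition}

For a disjoint union of forests, and for a tree $T$ with root $v$, the definition gives
\begin{equation}\label{recursion}
G(F\sqcup F')=G(F)\times G(F'),\qquad G(T)=A_v\lex G(T\setminus\{v\}),
\end{equation}
where the children of $v$ are the roots of $T\setminus\{v\}$. By induction, $G(F)$ is an $\ell$-group, and its operations can be described as follows. The subtrees $F_w$, for $w$ leading for $g$, are disjoint and cover the support of $g$. We obtain $g\vee0$ from $g$ by setting to zero the coordinates in those subtrees $F_w$ for which $g_w<0$, and we obtain $|g|$ by changing the signs of the same coordinates. In particular, if all the labels of a tree $T$ are $\Z$, then $G(T)$ is the $\ell$-group $G(T,v)$ of \cite{Kala}.

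We need two lemmas. The first one splits off a root and will give the existence of $F$.

\begin{lemma}\label{split}
Let $G\neq0$ be an $\ell$-group that is finitely generated as a group. Then
\[
G\simeq(A\lex N)\times K
\]
for some non-zero finitely generated subgroup $A\subset\R$ and some ideals $N,K$ of $G$.
\end{lemma}

\begin{proof}
Ascending chains of subgroups of $G$ terminate, so $G$ has a maximal proper ideal. H\"older's theorem gives a surjective $\ell$-group homomorphism $\varphi:G\to A$, where $A\subset\R$ is non-zero and finitely generated. Among the elements $u\geq0$ with $\varphi(u)>0$, choose one for which the group $U=\gen u$ has the least rank, and put $K=u^\perp$. Quotients by ideals are torsion-free, so an ideal properly contained in $U$ has smaller rank than $U$. We claim:
\begin{equation}\label{star}
\text{if $\varphi(z)>0$ and $z\leq nu$ for some $n\geq1$, then $z^-\in K$.}
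\end{equation}
Indeed, $z^+\in U$ and $\varphi(z^+)>0$, so $\gen{z^+}=U$ by the choice of $u$. By Lemma \ref{meet},
\[
z^-\wedge u\in\gen{z^-}\cap\gen{z^+}=\gen{z^-\wedge z^+}=0,
\]
which proves \eqref{star}.

Given $g\geq0$, take $n\geq 1$ with $n\varphi(u)>\varphi(g)$ and apply \eqref{star} to $z=nu-g$. We get $g=(nu-z^+)+z^-\in U+K$. The positive elements generate $G$, and $U\cap K=0$, so $G\simeq U\times K$.

For $y\in K$ we have $\min(|\varphi(y)|,\varphi(u))=0$, so $\varphi(y)=0$. Hence $\varphi(U)=A$. As $A$ is a free abelian group, the restriction of $\varphi$ to $U$ splits. This identifies the group $U$ with $A\times N$, where $N=U\cap\ker\varphi$, in such a way that $\varphi$ is the first projection. If $z\in U$ and $\varphi(z)>0$, then \eqref{star} gives $z^-\in U\cap K=0$, so $z\geq0$. If $\varphi(z)<0$, then $z\not\geq0$, because $\varphi$ preserves order. Thus $U\simeq A\lex N$.
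\end{proof}

The second lemma will give uniqueness. Call $D\subseteq F$ a \emph{down-set} if $F_w\subseteq D$ for all $w\in D$, and let $I_D$ be the group of elements of $G(F)$ whose support lies in $D$.

\begin{lemma}\label{ideals}
The ideals of $G(F)$ are exactly the groups $I_D$ with $D$ a down-set, and $G(F)/I_D\simeq G(F\setminus D)$.
\end{lemma}

\begin{proof}
Each coordinate of $g\vee 0$ depends only on the coordinates of $g$ along the path from the given vertex to the root. So for a down-set $D$, the projection $G(F)\to G(F\setminus D)$ is a surjective $\ell$-group homomorphism. Its kernel is $I_D$.

Conversely, let $I$ be an ideal, let $w$ be a leading vertex of some $g\in I$, and let $x\in I_{F_w}$. Choose $n$ with $n|g_w|>|x_w|$. Then $n|g|-|x|$ has the same leading vertices as $g$, and its coordinates there are positive. So $|x|\leq n|g|$ and $x\in I$. Thus $I_{F_w}\subseteq I$. Let $D$ be the union of the sets $F_w$ over all leading vertices $w$ of all elements of $I$. We have shown that $I_D\subseteq I$, and $I\subseteq I_D$ because $D$ contains the support of each element of $I$.
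\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
The group $G(F)$ is finitely generated, and a finite set of group generators together with their negatives generates it as a semiring.

\medskip

{\it 1. Existence.} Let $G$ be finitely generated as a semiring. By Theorem \ref{fg} it is finitely generated as a group. We show by induction on the rank that every $\ell$-group with the latter property is of the form $G(F)$. The zero group corresponds to the empty forest. If $G\neq0$, write $G\simeq(A\lex N)\times K$ as in Lemma \ref{split}. The groups $N$ and $K$ are finitely generated and of smaller rank than $G$, so $N\simeq G(F_1)$ and $K\simeq G(F_2)$. Form a tree $T$ by joining a new root, labelled $A$, to the roots of $F_1$. Then $G\simeq G(T\sqcup F_2)$ by \eqref{recursion}.

\medskip

{\it 2. Uniqueness.} Isomorphic labelled forests clearly give isomorphic $\ell$-groups. Conversely, we recover $F$ from $G(F)$ by Lemma \ref{ideals}. The sets $F_w$ are precisely the non-empty down-sets that are not unions of two smaller down-sets. So the ideals $I_{F_w}$ are precisely the non-zero ideals that are not sums of two smaller ideals. We have $I_{F_t}\subseteq I_{F_w}$ if and only if $t\preceq w$. Finally, the largest ideal properly contained in $I_{F_w}$ is $I_{F_w\setminus\{w\}}$, and the quotient of these two ideals is the ordered group $A_w$. An isomorphism $G(F)\simeq G(F')$ therefore induces a bijection $F\to F'$ that preserves $\preceq$ in both directions and preserves the labels up to isomorphism.
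\end{proof}

We finish by identifying the $\ell$-groups for which the conclusion of \cite[Theorem 4.1]{Kala} holds in its original form.

\begin{corollary}\label{cyclic}
Let $G$ be an $\ell$-group that is finitely generated as a semiring. Then $G$ is a finite product of $\ell$-groups $G(T_i,v_i)$ with all labels $\Z$ if and only if every non-zero totally ordered quotient of $G$ has a least strictly positive element. In that case the rooted trees $(T_i,v_i)$ are unique up to isomorphism and a permutation.
\end{corollary}

\begin{proof}
Let $G=G(F)$. By Lemma \ref{ideals}, the quotients of $G$ are the groups $G(F\setminus D)$ with $D$ a down-set. Such a quotient is non-zero and totally ordered exactly when $F\setminus D$ is a non-empty chain, that is, the path from some vertex $w$ to its root. The lexicographic product along this path has a least strictly positive element if and only if $A_w$ has one, that is, if and only if $A_w\simeq\Z$. So the condition says that all the labels of $F$ are isomorphic to $\Z$. Both assertions now follow from the uniqueness part of Theorem \ref{classify}.
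\end{proof}

\end{document}
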